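\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\theparagraph}{\arabic{paragraph}}
\newtheorem*{eigen}{Eigenvalue theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{question}{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\parit}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{Flag manifolds minimize normal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a closed symplectic $n$-manifold, immersed in the unit ball with codimension at most three.
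We prove a lower bound on its maximal normal curvature that is linear in $n$; it applies, in particular, to products of $2$-spheres.
For immersions in the unit sphere, our bounds are attained precisely by certain adjoint orbits of the compact Lie groups of rank two.
\end{abstract}

\paragraph{Introduction.}
Fix a closed $n$-dimensional manifold $M$ and immerse it in the unit ball, or in the unit sphere, of dimension $n+k$.
Denote by $\kappa$ the maximal normal curvature of the immersion; in the second case it is measured in the sphere.
\textit{How large does the topology of $M$ force $\kappa$ to be?}

If the codimension $k$ is unrestricted, then every manifold fits into the ball with $\kappa<\sqrt3$, as shown by Michael Gromov \cite{gromov-designs}.
Anton Petrunin found the optimal values for tori \cite{petrunin-tori} and for the projective planes, where the Veronese embeddings win \cite{petrunin-veronese}.
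Further optimal bounds were obtained by Otis Chodosh and Chao Li \cite{chodosh-li}, and by Tsz-Kiu Aaron Chow and Jingbo Wan \cite{chow-wan-1,chow-wan-2}.

In small codimension there is no universal bound.
Gromov proved that a hypersurface diffeomorphic to the $n$-torus has $\kappa\geqslant \mathrm{const}\cdot n$ \cite{gromov-metric}.
His proof, and its extension to certain exotic spheres, rests on the absence of metrics with positive scalar curvature.
He raised the problem of the growth of $\kappa$ for other manifolds, with products of spheres as the test case; see \cite[3.7.3]{gromov-four} and \cite{gromov-lectures}.
As far as I know, no linear bound was available for simply connected manifolds that admit positive scalar curvature.

\textit{Is there a second source of linear growth?}

We show that cohomology of degree two is such a source.
A closed connected manifold of dimension $n=2\ell\geqslant2$ is called \emph{c-symplectic} if $x^\ell\ne0$ for some $x\in H^2(M;\RR)$.
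Examples include all closed connected symplectic manifolds, such as $(\Sph^2)^\ell$.
No relation between $x$ and the induced metric is assumed.

For a c-symplectic hypersurface we prove (see \S~\ref{sec:main}) that
\[
\kappa>\tfrac n\pi-1\quad\text{in the ball},
\qquad
\kappa\geqslant\cot\tfrac\pi n\quad\text{in the sphere}.
\]
Similar bounds hold in codimensions two and three.
The spherical bounds are attained, among others, by $\mathrm{SU}(3)/T^2$, $\mathrm{Sp}(2)/T^2$, $G_2/T^2$, and the Veronese $\CP^2$; we find all cases of equality (see \S~\ref{sec:rigidity}).
For the hypersurfaces $(\Sph^2)^\ell$ in the ball, the least $\kappa$ lies between $\frac n\pi-1$ and $2(n+1)^{1.14}$, while for $(\Sph^4)^\ell$ no linear bound holds (see \S~\ref{sec:products}).

The proof uses a Dirac operator twisted by a line bundle.
We have no control over the curvature of this bundle, and the main step (\S~\ref{sec:spinor}) removes it from the Lichnerowicz formula.

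\paragraph{Curvature theorem.}\label{sec:main}
{\itshape
Let $M$ be an $n$-dimensional c-symplectic manifold.
Every smooth immersion of $M$ in the closed unit ball of $\RR^{n+k}$ satisfies
\begin{itemize}
\item[(a)] $\kappa>\frac{n}{\pi k}-1$ if its normal bundle has a parallel orthonormal frame; in particular, if $k=1$;
\item[(b)] $\kappa>\frac{n}{2\pi}-1$ if $k\leqslant3$.
\end{itemize}
Every smooth immersion of $M$ in the unit sphere $\Sph^{n+k}$ satisfies
\begin{itemize}
\item[(c)] $\kappa\geqslant\cot\frac{\pi}{n}$ if $k=1$;
\item[(d)] $\kappa\geqslant\cot\frac{2\pi}{n+2}$ if $k\leqslant3$.
\end{itemize}
}

Denote by $\lambda(U)$ the first Dirichlet eigenvalue of a bounded open set $U$ in a Euclidean space.
All four parts come from the next statement, which is proved in \S~\ref{sec:eigen}.

\begin{eigen}
Let $M$ be an $n$-dimensional c-symplectic manifold, and let $C\subset\RR^k$ and $U\subset\RR^{n+k}$ be nonempty bounded open sets, with $C$ convex.
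Suppose that there is an immersion $M\times C\to U$ such that the projection $f\colon M\times C\to C$ is $1$-Lipschitz for the induced metric.
Then
\[\lambda(U)\leqslant\lambda(C).\]
\end{eigen}

Let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$.
It strictly increases with $\nu$, and $j_\nu>\sqrt{\nu(\nu+2)}>\nu+\frac12$ for $\nu\geqslant\frac12$; see \cite[15.3 and 15.6]{watson}.
The unit ball in $\RR^d$ has $\lambda=j_{d/2-1}^2$, and the sector of angle $w$ in the unit disc has $\lambda=j_{\pi/w}^2$.

\parit{Proof of the curvature theorem.}
Note that $M$ is orientable.
In (b) and (d) we may enlarge the ambient space so that $k=3$.
Then the unit normal bundle $M'$ is an oriented $\Sph^2$-bundle over $M$.
If $e$ is the Euler class of its vertical tangent bundle, then
\[
\int_{M'}(t\cdot x+e)^{\ell+1}=2(\ell+1)\cdot t^\ell\int_Mx^\ell+O(t^{\ell-1})
\quad\text{as } t\to\infty.
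\]
Hence $M'$ is c-symplectic.

For (a) and (b), let $U$ be the open ball of radius $1+\frac1\kappa$, so
\[\sqrt{\lambda(U)}>\frac n2\cdot\frac{\kappa}{\kappa+1}.\]
The normal exponential map immerses the set of normal vectors shorter than $\frac1\kappa$ into $U$.
In case (a), the frame identifies this set with the product of $M$ and a ball, and the projection to the ball is a Riemannian submersion.
Take for $C$ the cube inscribed in this ball; then $\sqrt{\lambda(C)}=\pi k\kappa/2$.
In case (b), use $M'\times C$ with $C=(0,\frac1\kappa)$; then $\sqrt{\lambda(C)}=\pi\kappa$.
The eigenvalue theorem gives both inequalities.

Let $N$ be a closed manifold of dimension $2\ell$.
An immersion $\gamma\colon N\times(0,w)\to\Sph^{2\ell+1}$ will be called a \emph{band of width $w$} if its induced metric has the form $g_\theta+d\theta^2$, where $\theta\in(0,w)$.
In other words, a band is a family of parallel hypersurfaces.
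Along each $\theta$-line, the volume density of $g_\theta$ is proportional to
\begin{equation}\label{eq:density}
\sin(\theta-\theta_1)\cdots\sin(\theta-\theta_{2\ell}),
\end{equation}
where $\cot(\theta-\theta_p)$ are the principal curvatures.
In particular, $w\leqslant\pi$.
Let us show that
\begin{equation}\label{eq:band}
w\leqslant\pi/\ell\qquad\text{if $N$ is c-symplectic.}
\end{equation}

Let $C$ be the convex sector given by $0<r<1$, $0<\theta<w$ in polar coordinates, and let $U$ be the unit ball in $\RR^{2\ell+2}$.
The map $(y,r,\theta)\mapsto r\cdot\gamma(y,\theta)$ immerses $N\times C$ in $U$, with induced metric $r^2g_\theta+dr^2+r^2d\theta^2$.
By the eigenvalue theorem, $j_\ell\leqslant j_{\pi/w}$, which is \eqref{eq:band}.

Now write $\kappa=\cot\delta$, where $0<\delta\leqslant\frac\pi2$; so $\delta$ is the focal radius of $M$.
In case (c), the normal exponential map gives a band of width $2\delta$ over $M$.
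In case (d), it gives a band of width $\delta$ over $M'$.
It remains to apply \eqref{eq:band}.
\qed

\paragraph{Spinor lemma.}\label{sec:spinor}
We follow the conventions of \cite{lawson-michelsohn}.
Let $E=E^+\oplus E^-$ be a graded complex Dirac bundle over a closed Riemannian manifold $X$.
An orthonormal frame $e_p$ acts on $E$ by Clifford multiplication, so $e_p^*=-e_p$ and $e_p^2=-1$.
Let $P$ be an odd self-adjoint Lipschitz endomorphism of $E$ that anticommutes with all $e_p$.
Set
\[
B=\sum e_p\nabla_p+P,\qquad Q=P^2+\sum e_p(\nabla_pP).
\]
For every section $\sigma$ of Sobolev class $H^1$, we have the Lichnerowicz formula
\begin{equation}\label{eq:lich}
\int|B\sigma|^2=\int\bigl(|\nabla\sigma|^2+\langle \mathcal R_E\sigma+Q\sigma,\sigma\rangle\bigr),
\end{equation}
where $\mathcal R_E=\frac12\sum e_pe_qR^E(e_p,e_q)$, and $R^E$ is the curvature of $E$.

The bundle $\End E$, with the Hilbert--Schmidt norm and Clifford multiplication from the left, is a Dirac bundle as well.
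Therefore \eqref{eq:lich} holds for its sections, with $\mathcal R_{\End E}$ in place of $\mathcal R_E$.
Observe that $\mathcal R_{\End E}$ \emph{does not change when $E$ is twisted by a line bundle}.

\medskip
{\itshape
Suppose that $B\colon H^1(E^+)\to L^2(E^-)$ has nonzero index.
Then there is an $H^1$-section $\tau=\rho\cdot ss^*$ of $\End E$, where $s$ is a measurable unit section of $E$, $\rho\geqslant0$, and $\int\rho^2=1$, such that
\begin{equation}\label{eq:lemma}
\int\bigl(|\nabla\rho|^2+\rho^2\langle Qs,s\rangle+\langle\mathcal R_{\End E}\tau,\tau\rangle\bigr)\leqslant0.
\end{equation}
Moreover, let $\Gamma$ be a parallel self-adjoint endomorphism of $E$ over an open set, anticommuting with all $e_p$.
Then, on this set, the vector field $z=\sum\langle e_p\Gamma s,s\rangle e_p$ satisfies
\begin{equation}\label{eq:flux}
\Div(\rho^2z)=2\rho^2\re\langle\Gamma Ps,s\rangle
\end{equation}
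in the sense of distributions.
}

\medskip

We will look for a harmonic spinor whose current vanishes.
In dimension four, nowhere-zero spinors of this type are known to give symplectic forms; see Alexandru Scorpan's paper \cite{scorpan} and the references there.
The topological step below is modeled on the finite-dimensional approximation of the Seiberg--Witten equations by Stefan Bauer and Mikio Furuta \cite{bauer-furuta}.

\parit{Proof.}
Swapping $E^+$ and $E^-$ if necessary, we can assume that the index is positive.
For a smooth real $1$-form $a$, set $\nabla^a=\nabla+ia$, and let $B_a$ be the corresponding operator.
The \emph{current} of a section $\sigma$ is the real $1$-form
\[I(a,\sigma)=\re\langle\nabla^a\sigma,i\sigma\rangle.\]
Below, $\|\cdot\|$ denotes the $L^2$-norm.

Suppose that $B_a\sigma=0$ and $\|\sigma\|=1$.
Then
\[
|B\sigma|^2=|a|^2|\sigma|^2
\quad\text{and}\quad
|\nabla\sigma|^2=|\nabla^a\sigma|^2-2\langle a,I\rangle+|a|^2|\sigma|^2.
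\]
Substituting in \eqref{eq:lich}, we get
\begin{equation}\label{eq:apriori}
\|\nabla^a\sigma\|^2-2\int\langle a,I\rangle\leqslant c_0,
\end{equation}
where $c_0=\operatorname{ess\,sup}|\mathcal R_E+Q|$ does not depend on $a$.

\parit{Step 1: choice of the connection.}
Fix a number $R>0$ and a finite-dimensional space $A$ of smooth real $1$-forms, equipped with the $L^2$-norm.
Let $\Pi$ be the orthogonal projection to $A$; it is defined on all integrable forms.
Let $\psi\colon A\to A_R$ be the nearest-point retraction to the closed ball of radius $R$.
We claim that there are $a\in A_R$ and $\sigma\in H^1(E^+)$ such that
\begin{equation}\label{eq:fixed}
\|\sigma\|=1,\qquad B_a\sigma=0,\qquad a=\psi\bigl(a-\Pi I(a,\sigma)\bigr).
\end{equation}

The operators $B_a\colon H^1(E^+)\to L^2(E^-)$ form a continuous family of complex-linear Fredholm operators of positive index.
Since $A_R$ is compact, there is a complex subspace $F\subset L^2(E^-)$ of finite dimension $d$ such that $F+\operatorname{im}B_a=L^2(E^-)$ for all $a\in A_R$.
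The spaces $B_a^{-1}(F)$ form a vector bundle over $A_R$ of rank greater than $d$.
This bundle is trivial, so there is a continuous family of complex-linear injections $S_a\colon\CC^{d+1}\to B_a^{-1}(F)$.

Given $a\in A$ and $y=(y_0,\dots,y_d)\ne0$, set $b=\psi(a)$ and $\sigma=S_by/\|S_by\|$.
The current does not change when $\sigma$ is multiplied by a unit complex number.
Therefore the pair
\[
\Bigl(B_bS_by,\ \ a-\psi\bigl(b-\Pi I(b,\sigma)\bigr)\Bigr)
\]
defines a continuous section of the bundle $(\mathcal O(1)\otimes F)\oplus A$ over $\CP^d\times A$.
Identify $F$ with $\CC^d$ and join this section linearly to $\bigl((y_1,\dots,y_d),a\bigr)$.
During the homotopy, all zeros stay in the compact set $\CP^d\times A_R$.
The final section has exactly one zero, and this zero is transversal.
Hence the original section has a zero too.
At this zero $a=b$, and \eqref{eq:fixed} follows.

The last equation in \eqref{eq:fixed} says that $\Pi I=-\mu\cdot a$ for some $\mu\geqslant0$, and that $\mu=0$ unless $\|a\|=R$.
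So \eqref{eq:apriori} becomes
\begin{equation}\label{eq:bounded}
\|\nabla^a\sigma\|^2+2R\cdot\|\Pi I\|\leqslant c_0.
\end{equation}

\parit{Step 2: passing to the limit.}
Write $\sigma=\rho s$ with $\rho=|\sigma|$, and set $\tau=\rho\cdot ss^*$.
The map $\sigma\mapsto\tau$ is fiberwise Lipschitz, and smooth away from zero; thus $\tau\in H^1$.
Where $\rho>0$, we have
\[
\nabla^a_p\sigma=(\partial_p\rho+i\beta_p)s+\eta_p,
\qquad\text{with}\quad\eta_p\perp s\quad\text{and}\quad\beta=I/\rho.
\]
Put $\beta=0$ elsewhere.
Since $\nabla^a$ and $\nabla$ induce the same connection on $\End E$,
\begin{equation}\label{eq:tangent}
\nabla_p\tau=\partial_p\rho\cdot ss^*+\eta_ps^*+s\eta_p^*.
\end{equation}
By \eqref{eq:bounded}, $\|\nabla\tau\|^2\leqslant2c_0$ and $\|\beta\|^2\leqslant c_0$.
Multiplying the equation $B_a\sigma=0$ by $\sigma^*$ from the right, we obtain an equation that does not contain $a$:
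\begin{equation}\label{eq:tau}
(B\tau)\tau+i\sum\beta_pe_p\tau=0.
\end{equation}

Choose spaces $A^1\subset A^2\subset\dots$ whose union is $C^0$-dense among $1$-forms.
Apply Step~1 to $A^m$ with $R=m$, obtaining $\tau_m$, $\rho_m$, and $\beta_m$.
Pass to a subsequence such that $\tau_m\to\tau$ weakly in $H^1$, strongly in $L^2$, and almost everywhere, and $\beta_m\to\beta$ weakly in $L^2$.
The limit again has the form $\tau=\rho\cdot ss^*$, with $\int\rho^2=1$.

By \eqref{eq:bounded}, $\int\langle\rho_m\beta_m,b\rangle\to0$ for each form $b$ in the union.
Hence $\rho\beta=0$.
Each term of \eqref{eq:tau} is a product of a weakly convergent and a strongly convergent sequence in $L^2$.
In the limit we get
\begin{equation}\label{eq:limit}
(B\tau)\tau=0.
\end{equation}

\parit{Step 3: cancellation.}
Almost everywhere on the set $\rho=0$, the derivatives of $\tau$ and $\rho$ vanish.
Almost everywhere on its complement, $\nabla_p\tau$ is tangent to the cone of positive rank-one operators; that is, \eqref{eq:tangent} holds for some $\eta_p\perp s$.
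Thus
\[|\nabla\tau|^2=|\nabla\rho|^2+2\sum|\eta_p|^2.\]
By \eqref{eq:limit}, the operator $B\tau$ vanishes on $s$.
Evaluating it on $s^\perp$, we find that
\[B\tau=\sum(e_ps)\,\eta_p^*.\]
For a complex vector $y=(y_p)$, we have $|\sum y_pe_ps|\leqslant|\re y|+|\operatorname{Im}y|\leqslant\sqrt2\,|y|$.
Applying this to the values of $B\tau$ on an orthonormal basis, we get
\[
|B\tau|^2\leqslant2\sum|\eta_p|^2=|\nabla\tau|^2-|\nabla\rho|^2.
\]
Together with formula \eqref{eq:lich} for $\End E$, this proves \eqref{eq:lemma}.

Finally, set $\zeta_p=\partial_p\rho\cdot s+\eta_p$.
Then $\nabla_p(\tau^2)=\rho\cdot(\zeta_ps^*+s\zeta_p^*)$, and \eqref{eq:limit} reads $\sum e_p\zeta_p=-\rho Ps$.
The operators $e_p\Gamma=-\Gamma e_p$ are self-adjoint, and the field $\rho^2z=\sum\tr(e_p\Gamma\tau^2)e_p$ is of class $W^{1,1}$.
Therefore
\[
\Div(\rho^2z)=2\rho\sum\re\langle e_p\Gamma\zeta_p,s\rangle=2\rho^2\re\langle\Gamma Ps,s\rangle,
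\]
which is \eqref{eq:flux}.
\qed

\paragraph{Proof of the eigenvalue theorem.}\label{sec:eigen}
Dirac operators with potentials were applied to width estimates by Rudolf Zeidler \cite{zeidler} and Simone Cecchini \cite{cecchini}.
For the role of Dirichlet eigenvalues in such estimates, see Gromov's paper \cite{gromov-product}.

Multiplying $C$ and $U$ by the same interval adds the same constant to both eigenvalues; so we can assume that $k$ is even.
We can also assume that $U$ is connected, and that $x$ is the Chern class of a Hermitian line bundle $L$.
Functions on $C$ and on $U$ will be regarded as functions on $M\times C$.
Set $\lambda=\lambda(C)$, and denote by $|\cdot|_1$ the trace norm of a linear map.

\parit{The potential.}
Let $\varphi>0$ be the first eigenfunction of $C$; place the origin at its maximum point.
By the theorem of Herm Jan Brascamp and Elliott Lieb \cite[Theorem 6.1]{brascamp-lieb}, $\log\varphi$ is concave.
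Hence the map $v=-\nabla\log\varphi\colon C\to\RR^k$ has symmetric nonnegative derivative $Dv$, and
\[|Dv|_1=\tr Dv=\lambda+|v|^2.\]
Concavity also gives $\langle v(y),y\rangle\geqslant\log\frac{\varphi(0)}{\varphi(y)}$.
It follows that $|v|\to\infty$ at $\partial C$, and that $\langle v(y),y\rangle>0$ whenever $v(y)\ne0$.

Fix $\eps>0$, and set $t_0=\sqrt{\lambda/\eps}$ and $t_1=\frac{1+2\eps}{\eps}\cdot t_0$.
Given $T>(1+2\eps)t_1$, define a Lipschitz function $h$ on $[0,t_1]$ by
\[
h(t)=(1+2\eps)t\ \text{ if }t\leqslant t_0,
\qquad
\frac1{h(t)}=\max\Bigl\{\frac{1/t-1/t_1}{1+\eps},\frac1T\Bigr\}\ \text{ if }t\geqslant t_0.
\]
Note that $h=T$ near $t_1$.
Further, both $|h'|$ and $h/t$ are bounded by
\[m(t)=\frac{h^2}{(1+\eps)t^2}.\]
Here $m\geqslant1$ everywhere, and $m\leqslant1+4\eps$ for $t\leqslant t_0$.

On the compact set $K=\{|v|\leqslant t_1\}\subset C$, define $V=h(|v|)\cdot v/|v|$.
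Since $f$ is $1$-Lipschitz, we have $|dV|_1\leqslant m(|v|)\cdot(\lambda+|v|^2)$ almost everywhere on $M\times K$.
Therefore
\begin{equation}\label{eq:potential}
|V|^2-|dV|_1\geqslant m(|v|)\cdot(\eps|v|^2-\lambda)\geqslant\eps|v|^2-(1+4\eps)\lambda.
\end{equation}

\parit{The closed manifold.}
Set $X=M\times\Sph^k$, where $\Sph^k=\RR^k\cup\{\infty\}$.
Choose a metric on $X$ that agrees with the induced flat metric near $M\times K$.
Since $M\times C$ is parallelizable, $X$ is stably parallelizable.
So $X$ has a spinor bundle $S$, and $\hat A(X)=1$.

Let $\Sigma$ be the irreducible graded complex Clifford module of $\RR^k$; a vector $y$ acts on it by an odd self-adjoint operator $c(y)$ with $c(y)^2=|y|^2$.
Extend the trivial bundle $\RR^k\times\Sigma$ to a graded Hermitian bundle $W$ over $\Sph^k$ so that $c(y/|y|)$ extends to $\infty$ as a smooth involution.
Then $W^+-W^-$ is the Bott generator, and its Chern character integrates to $\pm1$.
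Choose a unitary connection on $L$, and a graded unitary connection on $W$ that is trivial near $K$.

Consider the Dirac bundle $E=S\otimes W\otimes L$ with the total grading.
By the Atiyah--Singer theorem, its index is
\[
\int_X\hat A(X)\cdot e^x\cdot\operatorname{ch}(W^+-W^-)=\pm\frac1{\ell!}\int_Mx^\ell\ne0.
\]
Both $S$ and $W$ are flat over $M\times K$, so $\mathcal R_{\End E}=0$ there.

Let $\Gamma(y)$ be the tensor product of the grading operator of $S$, the operator $c(y)$, and the identity of $L$.
It is odd and self-adjoint, and it anticommutes with Clifford multiplication.
Choose a cutoff $0\leqslant\chi\leqslant1$ with compact support in $C$ that equals $1$ near $K$.
On $\RR^k\setminus K$, the field $\chi v+(1-\chi)y$ does not vanish; let $\xi$ be its normalization.
Define
\[
P=\Gamma(V)\ \text{ on }M\times K,\qquad P=T\cdot\Gamma(\xi)\ \text{ on }X'=X\setminus(M\times K).
\]
This is a Lipschitz endomorphism of $E$, and adding it does not change the index.
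Of all our choices, only $h$, $V$, and $P$ depend on $T$.

\parit{The estimate.}
Let $\tau=\rho\cdot ss^*$ be provided by the spinor lemma.
Let $u>0$ be the first eigenfunction of $U$.
Choose a smooth vector field $Y$ on $X$, independent of $T$, that equals $\nabla\log u$ near $M\times K$.
Integration by parts gives
\[
\int_X|\nabla\rho|^2=\int_X\Bigl(|\nabla\rho-\rho Y|^2+(-\Div Y-|Y|^2)\rho^2\Bigr),
\]
and $-\Div Y-|Y|^2=\lambda(U)$ on $M\times K$.

Denote by $\Gamma_1,\dots,\Gamma_k$ the values of $\Gamma$ on the standard basis, and by $z_1,\dots,z_k$ the corresponding vector fields on $M\times K$, as in the lemma.
For unit vectors $e$ and $y$, we have $|\langle e\Gamma(y)s,s\rangle|\leqslant1$.
Hence the linear map $y\mapsto\sum y_qz_q$ has norm at most $1$, and
\[
\omega:=|dV|_1+\sum\langle\nabla V_q,z_q\rangle\geqslant0.
\]
On $M\times K$ we have $\langle Qs,s\rangle=|V|^2-|dV|_1+\omega$.

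On $X'$ we have $Q\geqslant T^2-\mathrm{const}\cdot T$.
Take $T$ so large that the right-hand side exceeds
\[1+\lambda(U)+\sup\bigl(|\mathcal R_{\End E}|+|\Div Y|+|Y|^2\bigr).\]
Now \eqref{eq:lemma}, \eqref{eq:potential}, and $\int\rho^2=1$ imply
\begin{equation}\label{eq:master}
\lambda(U)-\lambda+\int\limits_{M\times K}\Bigl(|\nabla\rho-\rho Y|^2+(\eps|v|^2+\omega)\rho^2\Bigr)+\int\limits_{X'}\rho^2\leqslant4\eps\lambda.
\end{equation}
Both integrals are nonnegative.
Letting $\eps\to0$, we get $\lambda(U)\leqslant\lambda$.
\qed

\paragraph{Flag manifolds.}\label{sec:flags}
Let $G$ be a compact connected Lie group of rank $k$ with $\ell\geqslant1$ positive roots, and equip its Lie algebra with an invariant inner product.
The adjoint orbits are symplectic and simply connected.
The regular elements form the product of the flag manifold $G/T^k$ and the open Weyl chamber, and the projection to the chamber is a Riemannian submersion.

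Let $U$ be the unit ball in the Lie algebra, and let $C$ be its intersection with the chamber.
The product of the positive roots is a harmonic polynomial of degree $\ell$ that vanishes on the walls, so $\lambda(C)=j^2_{\ell+k/2-1}=\lambda(U)$.
Thus every such group gives equality in the eigenvalue theorem.

Now let $G$ be one of the rank-two groups $\mathrm U(2)$, $\mathrm{Spin}(4)$, $\mathrm{SU}(3)$, $\mathrm{Sp}(2)$, $G_2$; then $\ell=1,2,3,4,6$, respectively.
The following facts are classical; see \cite[Chapter 3]{cecil-ryan}.

\begin{prop}
The regular orbits in the unit sphere $\Sph^{2\ell+1}$ of the Lie algebra form a band of width $\pi/\ell$.
The middle orbit of this band has $\kappa=\cot\frac\pi{2\ell}$.
If $\ell\geqslant2$, then the two singular orbits at its ends have codimension $3$ and $\kappa=\cot\frac\pi\ell$.
\end{prop}

By the curvature theorem, each of these orbits minimizes $\kappa$ among all immersions of the same manifold in the same sphere.
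Here are the cases with $\ell\geqslant3$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cc}
\text{sphere}&\text{middle orbit}&\kappa&\text{singular orbits}&\kappa\\ \hline
\Sph^7&\mathrm{SU}(3)/T^2&\sqrt3&\text{Veronese }\CP^2&1/\sqrt3\\
\Sph^9&\mathrm{Sp}(2)/T^2&1+\sqrt2&\CP^3\text{ and the quadric in }\CP^4&1\\
\Sph^{13}&G_2/T^2&2+\sqrt3&\text{the two spaces }G_2/\mathrm U(2)&\sqrt3
\end{array}
\]
The optimality of the Veronese $\CP^2$ is part of Petrunin's theorem \cite{petrunin-veronese}.
For Clifford hypersurfaces, which appear when $\ell=2$, compare Jian Ge's paper \cite{ge}.

To identify the minimizers, we use the classification of isoparametric hypersurfaces of multiplicity two.
Hans Friedrich M\"unzner \cite{munzner} showed that $\ell$ must be $1$, $2$, $3$, $4$, or $6$.
The cases $\ell\leqslant3$ are due to \'Elie Cartan \cite{cartan}, the case $\ell=4$ to Hideki Ozeki and Masaru Takeuchi \cite{ozeki-takeuchi}, and the case $\ell=6$ to Reiko Miyaoka \cite{miyaoka}.

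\begin{claim}
Suppose that a closed connected immersed hypersurface in $\Sph^{2\ell+1}$ has $\ell$ distinct constant principal curvatures, each of multiplicity two.
Then its image is congruent to one of the regular orbits in the proposition.
\end{claim}

\paragraph{Rigidity theorem.}\label{sec:rigidity}
\textit{Equality holds in part (c) of the curvature theorem only if the immersion is an embedding onto one of the five middle orbits, up to congruence.
Likewise, equality holds in part (d) only for embeddings onto the singular orbits with $\ell\geqslant2$.}

\parit{Proof.}
In both cases we have a band of width exactly $\pi/\ell$ over a c-symplectic manifold $N$ of dimension $2\ell$.
It suffices to show that its hypersurfaces satisfy the assumptions of the claim.
Indeed, then $M$ covers the middle orbit or a singular orbit, and these orbits are simply connected.

Take the sector $C$ and the ball $U$ as in the proof of \eqref{eq:band}.
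Now $\lambda(U)=\lambda(C)=j_\ell^2$, the map $f\colon N\times C\to C$ is a Riemannian submersion, and
\[
u=r^{-\ell}J_\ell(j_\ell\cdot r),\qquad\varphi=u\cdot r^\ell\sin\ell\theta.
\]
The function $r^\ell\sin\ell\theta$ is a product of linear functions that are positive on $C$.
By the product formula for $J_\ell$, the function $u$ is a positive multiple of a product of factors $1-b\cdot r^2$ with $0<b\leqslant1$.
Therefore $Dv=-\operatorname{Hess}\log\varphi$ is positive definite.

For each small $\eps>0$, take $\rho$, $z_1$, and $z_2$ from \S~\ref{sec:eigen}.
Any given compact subset of $N\times C$ lies in the region $|v|<t_0$ once $\eps$ is small; in this region $V=(1+2\eps)v$.
By \eqref{eq:master},
\[
\int_{N\times K}|v|^2\rho^2\leqslant4\lambda
\quad\text{and}\quad
\int_{X'}\rho^2\leqslant4\eps\lambda.
\]
So, for small $\eps$, the fixed compact set $|v|^2\leqslant16\lambda$ carries at least half of $\int\rho^2$.
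Also, \eqref{eq:master} implies that $u\cdot\nabla(\rho/u)=\nabla\rho-\rho Y$ tends to zero in $L^2_{\rm loc}$.
Hence, along a sequence $\eps\to0$, the functions $\rho$ converge in $L^2_{\rm loc}$ to a \emph{positive} multiple of $u$.
We can assume that the bounded fields $z_q$ converge weak-$*$ in $L^\infty$; keep the same notation for their limits.

By \eqref{eq:master}, $\int\omega\rho^2\to0$.
Therefore the limits satisfy
\[\tr Dv+\sum\langle\nabla v_q,z_q\rangle=0\]
almost everywhere, and the map $y\mapsto\sum y_qz_q$ still has norm at most $1$.
In an eigenbasis of $Dv$, with eigenvalues $\mu_q>0$, this equality reads
\[\sum\mu_q\cdot(1+\langle\nabla f_q,z_q\rangle)=0.\]
It follows that $z_q=-\nabla f_q$.

Since $\re\langle\Gamma_qPs,s\rangle=V_q$, formula \eqref{eq:flux} gives $\Div(\rho^2z_q)=2\rho^2V_q$ for every $\eps$.
In the limit, $\Div(u^2\nabla f_q)=-2u^2v_q$.
Equivalently,
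\[\Delta f=2\nabla\log(\varphi/u)=2\nabla\log(r^\ell\sin\ell\theta),\]
where the gradients are taken in the plane.
The angle $\theta$ is harmonic in the plane, and $f$ is a Riemannian submersion.
Therefore, on $N\times C$,
\[r^2\cdot\Delta\theta=r^2\langle\nabla\theta,\Delta f\rangle=2\ell\cot\ell\theta.\]
On the other hand, $r^2\cdot\Delta\theta$ is the logarithmic derivative of \eqref{eq:density}.
So, along each $\theta$-line,
\[
\sum_{p=1}^{2\ell}\cot(\theta-\theta_p)=2\ell\cot\ell\theta=2\sum_{q=0}^{\ell-1}\cot\bigl(\theta-\tfrac{q\pi}{\ell}\bigr).
\]
Both sides are meromorphic in $\theta$.
Comparing their poles and residues, we see that the principal curvatures are $\cot(\theta-\frac{q\pi}\ell)$, each taken twice.
\qed

\paragraph{Products of spheres.}\label{sec:products}
The following version of Gromov's construction by iterated rotation \cite{gromov-metric,gromov-lectures} shows how far the linear bound could be from the truth.

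\begin{prop}
Let $n=d\cdot\ell$.
Then $(\Sph^d)^\ell$ embeds in the unit ball of $\RR^{n+1}$ with
\[\kappa<2\cdot(n+1)^{\frac12+\log_{d+1}2}.\]
\end{prop}

\parit{Proof.}
Suppose that a hypersurface $M$ has normal curvatures at most $1$ and lies in a box $|y_p|\leqslant a_p-1$.
Translate it by $a_1$ along the first axis, so that $1\leqslant y_1\leqslant2a_1-1$.
Then replace $y_1$ by the length of a vector in $\RR^{d+1}$.
We get a hypersurface diffeomorphic to $\Sph^d\times M$, whose new principal curvatures are at most $1/y_1\leqslant1$ in absolute value.
It lies in a box of the same type, with $a_1$ replaced by $d+1$ copies of $2a_1$.

Start with the unit sphere $\Sph^d$ and $a_p=2$, and always apply this operation to an axis with the smallest $a_p$.
If $(d+1)^{m-1}<n+1\leqslant(d+1)^m$, then in dimension $n+1$ all $a_p$ are at most $2^m$.
So the hypersurface lies in the ball of radius $2^m\sqrt{n+1}$; it remains to rescale.
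\qed

\medskip

For $d=2$ the exponent is less than $1.14$, and by the curvature theorem it cannot be lowered below $1$.
For $d=4$ it is less than $0.94$.
Hence the class of degree two in our assumptions cannot be replaced by a class of degree four.

\paragraph{Final remarks.}
The width estimate \eqref{eq:band} does not follow from a lower bound on the ambient scalar curvature.
Indeed, $(\Sph^2)^\ell\times\RR$ has product metrics of infinite width and arbitrarily large scalar curvature.

Our results concern small codimension or flat normal bundles.
They do not settle Petrunin's question \cite{petrunin-veronese} about $\RP^n$ in unrestricted codimension.
In codimension at least four, the unit normal bundle is no longer c-symplectic, and the argument for (b) breaks down.

\begin{question}
Is there a universal constant $c>0$ such that $\kappa\geqslant c\cdot n/k$ for every c-symplectic $n$-manifold immersed in the unit ball of $\RR^{n+k}$?
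\end{question}

By the rigidity theorem, the bound $\cot\frac\pi n$ is not attained for $n>12$.

\begin{question}
Are there c-symplectic hypersurfaces of arbitrarily large dimension $n$ in the unit ball with $\kappa\leqslant\mathrm{const}\cdot n$?
\end{question}

\end{document}
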